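\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{cond}{Conditions}[section]
\DeclareMathOperator{\Fi}{Fi}
\DeclareMathOperator{\Hi}{Hi}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{A short proof of Nemes's extension of Laplace's method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nemes showed that the contour integral $\int_a^b \exp(-zp(t)+z^{\nu/\mu}r(t))q(t)\,dt$ has a complete asymptotic expansion in terms of Fax\'en integrals as $z\to\infty$ in a sector. We give a short proof of his theorem under its original hypotheses. Near the endpoint $a$, the whole error is controlled by one application of Cauchy's inequality, with no reversion of series and no estimate of incomplete Fax\'en integrals. The argument also yields a closed formula for the coefficients and a remainder bound whose constants do not depend on the number of terms.
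\end{abstract}

\maketitle

\section{Introduction and main results}\label{intro}

For large $z$, an integral $\int_a^b e^{-zp(t)}q(t)\,dt$ is governed by the point at which $\Re(zp(t))$ is least. There are two classical ways of turning this principle of Laplace into a complete expansion. Erd\'elyi \cite{Erdelyi} and, for contour integrals, Olver \cite{Olver1970} take $p(t)$ as the new variable of integration. Perron \cite{Perron} keeps the variable $t$ and expands the integrand in a Taylor series. O'Sullivan \cite{OSullivan} gives a modern account of both methods.

Problems with transition regions lead to integrals with a second large term in the exponent,
\begin{equation}\label{I}
I(z)=\int_a^b \exp\left(-zp(t)+z^{\nu/\mu}r(t)\right)q(t)\,dt,
\end{equation}
where $\mu$ and $\nu$ are the leading exponents of $p(t)-p(a)$ and $r(t)$ at $a$. The role of the gamma function then passes to Fax\'en's integral
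\[
\Fi(\alpha,\beta;x)=\int_0^{+\infty}\exp(-u+xu^\alpha)\,u^{\beta-1}\,du\qquad(0\le\alpha<1,\ \Re\beta>0).
\]
This is an entire function of $x$, and differentiation under the integral sign shows that its $m$th derivative is $\Fi(\alpha,\beta+m\alpha;x)$.

Real integrals of this kind were studied by Fulks \cite{Fulks}, Pederson \cite{Pederson} and Olver \cite[Ch.~9]{Olver1974}, and Dingle \cite{Dingle} gave formal expansions in special cases. The complete expansion for contour integrals and complex $z$ is due to Nemes \cite[Theorem 1.1]{Nemes}. His proof, the only one known to us in this generality, follows the first of the two methods. He inverts $p$ near $a$ and re-expands the integrand in the new variable. This leaves two local error terms, which he bounds separately by a Taylor remainder estimate and an estimate for the incomplete Fax\'en integral \cite[Section 2, Appendices B and C]{Nemes}. Our purpose is to give a simpler proof of the same theorem.

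We start from Perron's idea of holding $z(t-a)^\mu$ fixed while expanding in $t-a$; the use of Cauchy's inequality in that setting goes back to Wyman \cite{Wyman}. Even for $r=0$, Perron's method as presented in \cite[Section 3]{OSullivan} needs separate bounds for the Taylor coefficients, the Taylor remainder and the incomplete gamma function, followed by a binomial resummation. We shorten it in two ways. First, one geometric bound on the Taylor coefficients, valid along a whole ray, controls both local errors and absorbs the term containing $r$. Second, we integrate before extracting a Taylor coefficient, so that each term of the expansion appears in closed form. The part of the contour away from $a$ is treated, as by Olver and Nemes, by comparison with a fixed value of $z$.

Let $\mathscr P$ be the contour in \eqref{I}. We write $(t_1,t_2)_{\mathscr P}$, $[t_1,t_2)_{\mathscr P}$, and so on, for its subarcs, and $\varpi$ for the limit of $\arg(t-a)$ as $t\to a$ on $\mathscr P$. The following hypotheses are those of \cite{Nemes}.

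\begin{cond}\leavevmode
\begin{enumerate}[(i)]
\item $p$, $q$ and $r$ are single-valued analytic functions on a domain $\mathbf T$, and do not depend on $z$.
\item $\mathscr P$ does not depend on $z$, and $(a,b)_{\mathscr P}\subset\mathbf T$. The endpoint $a$ is finite, while $b$ may be infinite.
\item There are constants $\mu>\nu\ge0$ and $\lambda$, with $\Re\lambda>0$, such that near $a$
\[
p(t)-p(a)=(t-a)^\mu P(t-a),\quad q(t)=(t-a)^{\lambda-1}Q(t-a),\quad r(t)=(t-a)^\nu R(t-a).
\]
Here $P(h)=\sum p_nh^n$, $Q(h)=\sum q_nh^n$ and $R(h)=\sum r_nh^n$ are convergent power series, and $p_0\ne0$. Powers of $t-a$ are formed with the continuous branch of $\arg(t-a)$ that tends to $\varpi$.
\item $|z|\ge Z>0$ and $\theta=\arg z\in[\theta_1,\theta_2]$, where $0\le\theta_2-\theta_1<\pi$. At $b$, the integral $I(Ze^{i\theta})$ is absolutely convergent, uniformly in $\theta$.
\item For some $\delta>0$, all $\theta$ and all $t\in(a,b)_{\mathscr P}$, the number $e^{i\theta}(p(t)-p(a))$ is non-zero and has argument at most $\frac\pi2-\delta$ in absolute value. Near $b$, its real part has a positive lower bound independent of $\theta$.
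\item The quotient $r(t)/(p(t)-p(a))$ stays bounded as $t\to b$ on $\mathscr P$.
\end{enumerate}
\end{cond}

Let $t\to a$ in (v). Since $\theta$ ranges over an interval, a single value $\varpi_0$ of $\arg p_0$ satisfies
\begin{equation}\label{branch}
|\theta+\mu\varpi+\varpi_0|\le\tfrac\pi2-\delta\qquad(\theta_1\le\theta\le\theta_2).
\end{equation}
Powers of $P(h)$, and so of $p_0$, are formed with the continuous branch of $\arg P(h)$ that equals $\varpi_0$ at $h=0$. Powers of $z$ are formed with $\arg z=\theta$. We write $[h^n]$ for the coefficient of $h^n$ in a Maclaurin series, and put
\[
\alpha=\frac\nu\mu,\qquad \beta_n=\frac{n+\lambda}{\mu},\qquad S(h)=\frac{R(h)}{P(h)^\alpha}.
\]

\begin{theorem}[Nemes]\label{thm}
Under Conditions (i)--(vi),
\begin{equation}\label{main}
I(z)\sim e^{-zp(a)}\sum_{n=0}^\infty\frac1{z^{(n+\lambda)/\mu}}\sum_{m=0}^n f_{n,m}\Fi\left(\frac\nu\mu,\frac{n+\lambda+m\nu}{\mu};\frac{r_0}{p_0^{\nu/\mu}}\right)
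\end{equation}
as $|z|\to+\infty$, uniformly for $\theta_1\le\arg z\le\theta_2$, where
\begin{equation}\label{f}
f_{n,m}=\frac1{\mu\,m!}\,[h^n]\,\frac{Q(h)\,(S(h)-S(0))^m}{P(h)^{\beta_n}}.
\end{equation}
Equivalently,
\begin{equation}\label{bell}
f_{n,m}=\frac1{m!}\sum_{j=m}^n b_{n-j}\mathsf B_{j,m},
\end{equation}
where the Bell polynomials $\mathsf B_{j,m}=[w^j](c_1w+c_2w^2+\cdots)^m$ and the numbers $b_n$ are determined by
\[
b_n=\frac1\mu\Res_{t=a}\frac{q(t)}{(p(t)-p(a))^{(n+\lambda)/\mu}},\qquad
c_n=\frac1\mu\Res_{t=a}\frac{p'(t)r(t)}{(p(t)-p(a))^{(n+\nu)/\mu+1}}.
\]
\end{theorem}

\noindent\emph{Remarks.}
\begin{enumerate}
\item Nemes gives the coefficients in the form \eqref{bell}. The closed form \eqref{f} comes out of our proof. From it one reads off
\[
f_{0,0}=\frac{q_0}{\mu p_0^{\beta_0}},\qquad
f_{1,0}=\frac{q_1-\beta_1q_0p_1/p_0}{\mu p_0^{\beta_1}},\qquad
f_{1,1}=\frac{q_0(r_1-\alpha r_0p_1/p_0)}{\mu p_0^{\beta_1+\alpha}}.
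\]
\item The proof shows that, for $|z|\ge Z_0$, the error made by keeping only the terms $n<N$ in \eqref{main} is at most
\[
A\,|e^{-zp(a)}|\left(\frac{\Gamma(\Re\beta_N)}{(\gamma|z|)^{\Re\beta_N}}+e^{-\varepsilon|z|}\right),
\]
with positive constants $A$, $\gamma$, $\varepsilon$ and $Z_0$ independent of both $z$ and $N$.
\item Of the convergence assumed in (iv), the proof uses only absolute convergence at one value of $z$.
\end{enumerate}

In Remarks 3 and 4 after his theorem, Nemes notes that (v) and (vi) can be relaxed. The following corollary of our proof covers both variants.

\begin{cor}\label{cor}
Let $V(t,\theta)=\Re\left(e^{i\theta}(p(t)-p(a))\right)$. Theorem \ref{thm} remains true, with $\delta=0$ in \eqref{branch}, if (v) and (vi) are replaced by the following conditions.
\begin{enumerate}
\item[(v$'$)] $V>0$ on $(a,b)_{\mathscr P}$, and near $b$ it has a positive lower bound independent of $\theta$.
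\item[(vi$'$)] $\Re(e^{i\alpha\theta}r(t))\le KV(t,\theta)$ near $b$, with a constant $K$ independent of $\theta$.
\end{enumerate}
\end{cor}

Section \ref{proof} contains the entire proof of Theorem \ref{thm}, and Section \ref{proof2} that of Corollary \ref{cor}. Section \ref{example} illustrates formula \eqref{f}, and Section \ref{conclusion} has some closing comments.

\section{Proof of Theorem \ref{thm}}\label{proof}

We may assume that $a=0$ and $p(a)=0$. All constants below are independent of $z$. By \eqref{branch}, we can fix $k\in(0,b)_{\mathscr P}$ so near $0$ that (iii) holds along $(0,k]_{\mathscr P}$ and that, on the disc $|h|\le2|k|$, the functions $P$, $Q$, $R$ are analytic, $P\neq0$, and
\begin{equation}\label{sector}
|\theta+\mu\arg k+\arg P(h)|\le\tfrac\pi2-\tfrac\delta2 .
\end{equation}
Since $\Re\lambda>0$, Cauchy's theorem lets us replace $(0,k]_{\mathscr P}$ by a straight segment, on which the integrand is defined by (iii). Integrals between $0$, $k$ and $\infty$ are taken along the ray $\arg t=\arg k$.

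\subsection{The local estimate}
For $t$ on this ray and $|h|\le2|k|$, put
\[
F(h,t)=Q(h)\exp\left(-zt^\mu P(h)+z^\alpha t^\nu R(h)\right)=\sum_{n=0}^\infty F_n(t)h^n .
\]
On the segment, the integrand of \eqref{I} is $F(t,t)t^{\lambda-1}$. Write $t=kx$ with $x>0$, and $y=|z|x^\mu$. By \eqref{sector} and $\nu=\alpha\mu$, the real part of the exponent is at most $-2\gamma y+\gamma'y^\alpha$ for some constants $\gamma,\gamma'>0$. As $\alpha<1$, it follows that $|F(h,t)|\le Me^{-\gamma y}$ for a constant $M$. Cauchy's inequality gives
\begin{equation}\label{key}
|F_n(t)t^n|\le M\,2^{-n}x^ne^{-\gamma|z|x^\mu}\qquad(n\ge0,\ x>0).
\end{equation}
Hence the integrals $J_n=\int_0^\infty F_n(t)t^{n+\lambda-1}dt$ converge, and we may integrate term by term over the segment. For every $N\ge0$ we obtain
\[
\int_0^kF(t,t)t^{\lambda-1}dt-\sum_{n<N}J_n
=\sum_{n\ge N}\int_0^kF_n(t)t^{n+\lambda-1}dt-\sum_{n<N}\int_k^\infty F_n(t)t^{n+\lambda-1}dt .
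\]
In each integral on the right we have $x^n\le x^N$, because $x\le1$ when $n\ge N$, and $x\ge1$ when $n<N$. Summing \eqref{key} over all $n$ therefore gives
\begin{equation}\label{local}
\left|\int_0^kF(t,t)t^{\lambda-1}dt-\sum_{n<N}J_n\right|
\le2M|k^\lambda|\int_0^{+\infty}e^{-\gamma|z|x^\mu}x^{N+\Re\lambda-1}dx
=\frac{2M|k^\lambda|\,\Gamma(\Re\beta_N)}{\mu\,(\gamma|z|)^{\Re\beta_N}} .
\end{equation}
This is $\mathcal O(z^{-\beta_N})$, uniformly in $\theta$.

\subsection{The terms}
Write $F_n(t)$ as a Cauchy integral over $|h|=2|k|$. The bound $|F|\le Me^{-\gamma y}$ allows us to exchange the two integrations, so
\[
J_n=[h^n]\int_0^\infty F(h,t)t^{n+\lambda-1}dt .
\]
For fixed $h$, substitute $u=zP(h)t^\mu$. The exponent becomes $-u+S(h)u^\alpha$. By \eqref{sector}, the new path is a ray in the sector $|\arg u|\le\frac\pi2-\frac\delta2$. The integrand decays exponentially in this sector and $\Re\beta_n>0$, so the ray may be turned onto the positive axis. Thus
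\begin{equation}\label{J}
J_n=\frac1{\mu z^{\beta_n}}\,[h^n]\,\frac{Q(h)}{P(h)^{\beta_n}}\Fi(\alpha,\beta_n;S(h)).
\end{equation}
Insert the Taylor series
\[
\Fi(\alpha,\beta_n;S(h))=\sum_{m=0}^\infty\frac{(S(h)-S(0))^m}{m!}\Fi(\alpha,\beta_n+m\alpha;S(0)).
\]
Only the terms $m\le n$ contribute to the coefficient of $h^n$, and $S(0)=r_0/p_0^{\alpha}$. So $J_n$ is exactly the $n$th term of \eqref{main}, with the coefficients \eqref{f}.

\subsection{The rest of the contour}
By (v), (vi) and continuity, there are constants $\eta,K>0$ such that $|p|\ge\eta$, $|r|\le K|p|$ and $\Re(zp)\ge|zp|\sin\delta$ on $[k,b)_{\mathscr P}$. Let $z_1=Ze^{i\theta_1}$ and $\varepsilon=\frac12\eta\sin\delta$. On this arc, for all large $|z|$,
\begin{equation}\label{tail}
\Re\left(-(z-z_1)p+(z^\alpha-z_1^\alpha)r\right)\le-\left(|z|\sin\delta-Z-2K|z|^\alpha\right)|p|\le-\varepsilon|z| .
\end{equation}
The arc therefore contributes at most $e^{-\varepsilon|z|}\int_{[k,b)_{\mathscr P}}|\exp(-z_1p+z_1^\alpha r)\,q\,dt|$ to $I(z)$, and this integral is finite by (iv). Together with \eqref{local}, this proves \eqref{main} and \eqref{f}.

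\subsection{The second form of the coefficients}
It remains to match \eqref{f} with \eqref{bell}. The function $w=hP(h)^{1/\mu}$ is a local coordinate at $0$, with $w^\mu=p(h)$. Define power series $B$ and $C$ by
\[
\frac{Q(h)}{\mu P(h)^{\lambda/\mu}}\frac{dh}h=B(w)\frac{dw}w,\qquad S(h)=C(w).
\]
The residue of a differential does not depend on the coordinate, and $p'(h)\,dh/(\mu p(h))=dw/w$. The definitions of $b_n$ and $c_n$, and formula \eqref{f}, therefore read
\[
b_n=[w^n]B(w),\qquad c_n=[w^n]C(w),\qquad m!\,f_{n,m}=[w^n]\,B(w)(C(w)-C(0))^m .
\]
Multiplying out the last product gives \eqref{bell}. \qed

\section{Proof of Corollary \ref{cor}}\label{proof2}

Again let $a=0$ and $p(a)=0$. Section \ref{proof} used (v) and (vi) only for \eqref{tail} and to obtain \eqref{branch} with $\delta>0$.

To replace \eqref{tail}, note that by continuity $V\ge\eta$ and $\Re(e^{i\alpha\theta}r)\le KV$ on all of $[k,b)_{\mathscr P}$, for suitable $\eta,K>0$ independent of $\theta$. Take $z_1=Ze^{i\theta}$. For large $|z|$, the left side of \eqref{tail} is at most
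\[
-(|z|-Z-K|z|^\alpha)V\le-\tfrac12\eta|z| .
\]
The comparison integral that follows \eqref{tail} is bounded in $\theta$ by (iv).

Condition (v$'$) gives \eqref{branch} only with $\delta=0$. We remedy this by Perron's change of path (see \cite[Section 2]{OSullivan}). Define $\varpi'$ by $\frac12(\theta_1+\theta_2)+\mu\varpi'+\varpi_0=0$, so that
\begin{equation}\label{middle}
|\theta+\mu\varpi'+\varpi_0|\le\tfrac12(\theta_2-\theta_1)<\tfrac\pi2 .
\end{equation}
Take $\ell\in(0,b)_{\mathscr P}$ near $0$. By Cauchy's theorem, we may replace $(0,\ell]_{\mathscr P}$ by the segment from $0$ to $|\ell|e^{i\varpi'}$, followed by the arc of $|t|=|\ell|$ on which $\arg t$ runs from $\varpi'$ to $\arg\ell$. On these pieces $p$, $q$ and $r$ are defined by (iii).

We check that $V>0$ on the new pieces if $\ell$ is near enough to $0$. The function $\Phi(t)=\theta+\mu\arg t+\arg P(t)$ is a continuous argument of $e^{i\theta}p(t)$. On the segment, $|\Phi|<\frac\pi2$ by \eqref{middle}. Along $(0,\ell]_{\mathscr P}$ we have $\cos\Phi>0$, and the limit of $\Phi$ at $0$ lies in $[-\frac\pi2,\frac\pi2]$, so $|\Phi(\ell)|<\frac\pi2$. On the circular arc $\Phi$ is monotonic, since
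\[
\frac{\partial\Phi}{\partial\arg t}=\mu+\Re\frac{tP'(t)}{P(t)}>0 .
\]
Hence $|\Phi|<\frac\pi2$ on the arc as well. The new path thus satisfies (v$'$) and (vi$'$), and \eqref{middle} is \eqref{branch} for this path, with a positive $\delta$ and the same $\varpi_0$. The proof in Section \ref{proof} now applies and gives the same coefficients. \qed

\section{An example}\label{example}

As a check on \eqref{f}, we recompute two terms of an expansion in \cite[Section 4.2]{Nemes}. For fixed $\tau$, $|\arg z|\le\frac\pi2-\delta$ and large $|z|$, the associated Anger--Weber function satisfies
\[
\pi\mathbf A_{-z}(z+\tau z^{1/3})=\int_0^{+\infty}\exp\left(-z(\sinh t-t)-z^{1/3}\tau\sinh t\right)dt .
\]
Conditions (i)--(vi) hold with $\mu=3$ and $\nu=\lambda=1$. With $\xi=-6^{1/3}\tau$, we have
\[
P(h)=\tfrac16\left(1+\tfrac1{20}h^2+\cdots\right),\qquad Q(h)=1,\qquad S(h)=\xi\left(1+\tfrac3{20}h^2+\cdots\right).
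\]
These functions are even, so $f_{n,m}=0$ for odd $n$. Formula \eqref{f} gives $f_{0,0}=\frac136^{1/3}$, $f_{2,0}=-\frac1{10}$, $f_{2,1}=\frac3{10}\xi$ and $f_{2,2}=0$. Put $s=3^{-1/3}\xi$. Then $\Fi(\frac13,\frac13;\xi)=3^{2/3}\pi\Hi(s)$, where Scorer's function $\Hi(s)=\frac1\pi\int_0^{+\infty}e^{-v^3/3+sv}dv$ satisfies $\Hi''(s)=s\Hi(s)+1/\pi$. The other Fax\'en integrals that occur are derivatives of this one, and we find
\[
\mathbf A_{-z}(z+\tau z^{1/3})=\frac{2^{1/3}\Hi(s)}{z^{1/3}}+\frac{2s\Hi(s)+3s^2\Hi'(s)-1/\pi}{10z}+\mathcal O\left(z^{-5/3}\right),
\]
in agreement with \cite{Nemes}.

\section{Conclusion}\label{conclusion}

Once $h$ is separated from $t$, the two large terms in the exponent of \eqref{I} have sizes $y$ and $y^{\nu/\mu}$ for the same quantity $y$. The second term is then absorbed by the first, and the local analysis reduces to the inequality \eqref{key}. The resulting formula \eqref{J} is Perron's coefficient formula with $\Gamma(\beta_n)$ replaced by $\Fi(\alpha,\beta_n;S(h))$.

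Nemes \cite[Section 5]{Nemes} raises the possibility of error bounds like those of Olver \cite{Olver1970}. The estimates \eqref{local} and \eqref{tail} provide a bound that is explicit in $N$ and $z$. We have not tried to make its constants sharp.

\begin{thebibliography}{99}

\bibitem{Dingle} R. B. Dingle, \emph{Asymptotic Expansions: Their Derivation and Interpretation}, Academic Press, London, 1973.

\bibitem{Erdelyi} A. Erd\'elyi, \emph{Asymptotic Expansions}, Dover, New York, 1956.

\bibitem{Fulks} W. Fulks, A generalization of Laplace's method, \emph{Proc. Amer. Math. Soc.} \textbf{2} (1951), 613--622.

\bibitem{Nemes} G. Nemes, An extension of Laplace's method, \emph{Constr. Approx.} \textbf{51} (2020), 247--272. Numbering refers to arXiv:1802.03962.

\bibitem{Olver1970} F. W. J. Olver, Why steepest descents?, \emph{SIAM Rev.} \textbf{12} (1970), 228--247.

\bibitem{Olver1974} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, New York, 1974.

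\bibitem{OSullivan} C. O'Sullivan, Revisiting the saddle-point method of Perron, \emph{Pacific J. Math.} \textbf{298} (2019), 157--199. Numbering refers to arXiv:1702.03777.

\bibitem{Pederson} R. N. Pederson, Laplace's method for two parameters, \emph{Pacific J. Math.} \textbf{15} (1965), 585--596.

\bibitem{Perron} O. Perron, \"Uber die n\"aherungsweise Berechnung von Funktionen gro\ss er Zahlen, \emph{Sitzungsber. Bayer. Akad. Wiss. Math.-Phys. Kl.} (1917), 191--219.

\bibitem{Wyman} M. Wyman, The method of Laplace, \emph{Trans. Roy. Soc. Canada} \textbf{2} (1964), 227--256.

\end{thebibliography}

\end{document}
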